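\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{ex}[dfn]{Example}
\newtheorem{rem}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem*{introA}{Theorem~\ref{thm: form} and Theorem~\ref{thm: optimal}}
\newtheorem*{introB}{Theorem~\ref{thm: support}}
\numberwithin{equation}{section}

\newcommand{\dilog}[2]{\left[\begin{matrix}#1\\#2\end{matrix}\right]}
\newcommand{\mindilog}[2]{[\begin{smallmatrix}#1\\#2\end{smallmatrix}]}
\newcommand{\orderedprod}{\mathop{\overrightarrow{\prod}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}

\title[The Optimal Admissible Form]{The Optimal Admissible Form for Rank 2 Cluster Scattering Diagrams}
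\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Akagi proved that the exponent of the dilogarithm element of $(a,b)$ in a rank 2 cluster scattering diagram is $g^{-1}$ times a nonnegative integral combination of products of binomial coefficients, where $g=\gcd(a,b)$. We give the sharp form of this theorem. First, $g^{-1}$ can be replaced by $g$ if $g$ is odd, and by $g/4^{\nu-1}$ if $2^\nu\geq 2$ is the largest power of $2$ dividing $g$. This factor is optimal for every $g$. Second, we determine which coefficients are nonzero. For the proofs, we establish a divisibility theorem for Donaldson--Thomas invariants of acyclic quivers, and we find explicit algebraic equations for the wall function of every ray.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background}
A cluster scattering diagram (CSD) in the sense of \cite{GHKK18} is a collection of walls, each of which carries an element of a pro-nilpotent group. The rank 2 CSD of type $(m,n)$ is encoded by one identity among dilogarithm elements \cite{Nak23}:
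\begin{equation}\label{eq: ordered}
\dilog{0}{1}^{n}\dilog{1}{0}^{m}=\orderedprod_{(a,b)}\dilog{a}{b}^{u_{(a,b)}(m,n)}.
\end{equation}
The factors are arranged in decreasing order of $a/(a+b)$. Let $a,b\geq1$ and $g=\gcd(a,b)$. Akagi \cite[Thm.~7.1]{Aka23} obtained the admissible form
\begin{equation}\label{eq: Akagi}
u_{(a,b)}(m,n)=\frac1g\sum_{\substack{1\leq i\leq a,\\1\leq j\leq b}}\alpha_{(a,b)}(i,j)\binom mi\binom nj\qquad(\alpha_{(a,b)}(i,j)\in\Z_{\geq0}).
\end{equation}
Two questions remain: what is the correct factor in front of the sum, and which terms occur?

The best earlier answer to the first question that we know comes from the integrality of Donaldson--Thomas (DT) invariants \cite{Rei11,MR19,Bou20}. It implies that the denominator of $u_{(a,b)}(m,n)$ is a power of $2$. For the second question, Gr\"afnitz and Luo \cite{GL23} determined when $u_{(a,b)}(m,n)\neq0$, and showed that $\alpha_{(a,b)}(i,j)=0$ whenever $u_{(a,b)}(i,j)=0$.

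The coefficients of wall functions have a combinatorial formula \cite{BLM25}, and most of the conjectures of \cite{ERS24} about them were proved in \cite{Aka25,BLMMR25}. A closed formula is known for the central ray \cite{RW13}. Kontsevich asked whether all wall functions are algebraic \cite{GP10}. Mainiero \cite{Mai16} attributes an affirmative answer to Kontsevich and Soibelman, and gives a conjectural equation for one noncentral ray.

\subsection{Main results and ideas}
Let $\nu_p$ denote the $p$-adic valuation, and put
\begin{equation}\label{eq: c}
e=e(g)=\max\{\nu_2(g)-1,0\},\qquad c(g)=g/4^{e}.
\end{equation}
Thus $c(g)=g$ unless $4$ divides $g$. Our first result gives the correct factor.

\begin{introA}
For all $a,b\geq1$, we have
\[
u_{(a,b)}(m,n)=c(g)\sum_{\substack{1\leq i\leq a,\\1\leq j\leq b}}\beta_{(a,b)}(i,j)\binom mi\binom nj\qquad(\beta_{(a,b)}(i,j)\in\Z_{\geq0}).
\]
For every $g\geq1$, the integers $\beta_{(a,b)}(i,j)$ with $\gcd(a,b)=g$ have no common prime factor.
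\end{introA}

For odd $g$, this gains a factor $g^2$ over \eqref{eq: Akagi}, and a factor $g$ over the integrality of DT invariants. Our second result gives the terms that occur. If $r$ is the remainder of $a$ modulo $i$, we put
\[
\rho_i(a)=\frac{a^2+r(i-r)}{i}.
\]
This is the least sum of squares of $i$ integers with sum $a$.

\begin{introB}
Let $1\leq i\leq a$ and $1\leq j\leq b$. If $ij=4$ and $2a=ib$, then $\beta_{(a,b)}(i,j)>0$ if and only if $g$ is a power of $2$. In all other cases,
\[
\beta_{(a,b)}(i,j)>0\iff\rho_i(a)+\rho_j(b)\leq ab+1.
\]
\end{introB}

In particular, the converse of the vanishing theorem of \cite{GL23} holds in this range of $(i,j)$. A recent note \cite{Tan26}, which we know only by its title, concerns supports of scattering coefficients and may overlap with this theorem.

To obtain the factor $c(g)$, we lift \eqref{eq: ordered} to a quantum torus and expand it at a root of unity. The quantum dilogarithms lie in the group of a Lie subalgebra in which the central monomials have no constant term. The ordered factors must lie in the same group, and this forces refined DT invariants to vanish at the root of unity. The argument applies to every acyclic quiver (Theorem~\ref{thm: divisibility}).

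Expanding quantum dilogarithm identities at roots of unity is an idea of \cite{FK94,BR95}. The closest divisibility result we know concerns one-dimensional sheaves on del Pezzo surfaces. It was conjectured in \cite{CGKT20} and proved by Zhao \cite{Zha26}. A similar improved integrality was conjectured for knots in \cite{GKS16}.

To prove optimality, we need exponents of arbitrarily high degree in closed form. Theorem~\ref{thm: equations} determines the wall function of every primitive vector $(a,b)$ from the two polynomial factorizations
\[
A\tilde A=1+s_1t^bB^n,\qquad B\tilde B=1+s_2t^{-a}A^m.
\]
We solve them for $b=1$ and compare two solutions $p$-adically. The same equations prove a conjecture of \cite{ERS24} that was left open in \cite{BLMMR25} (Corollary~\ref{cor: ERS}).

Our factor is optimal as a function of $g$. We do not determine the greatest common divisor of the coefficients for each individual $(a,b)$. Remark~\ref{rem: Wolstenholme} shows that this includes deciding which primes are Wolstenholme primes.

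\subsection{The structure of the paper}
Section~\ref{sec: ordered} fixes the notation, and Section~\ref{sec: quivers} expresses the exponents by DT invariants. Section~\ref{sec: divisibility} proves the new admissible form, and Section~\ref{sec: support} determines its support. Section~\ref{sec: equations} derives the equations for wall functions, which Section~\ref{sec: optimal} uses to prove optimality. Section~\ref{sec: further} contains further results and examples.

\section{Dilogarithm elements and ordered products}\label{sec: ordered}
Let $N^+=\Z_{\geq0}^2\setminus\{0\}$ and $\{(a,b),(a',b')\}=ba'-ab'$.

\begin{dfn}
Let $\mathfrak g=\prod_{\gamma\in N^+}\Q X_\gamma$ be the Lie algebra with $[X_\gamma,X_{\gamma'}]=\{\gamma,\gamma'\}X_{\gamma+\gamma'}$. Let $G=\exp\mathfrak g$, with the Baker--Campbell--Hausdorff product. The \emph{dilogarithm element} of $\gamma=(a,b)$ is
\[
\Psi[\gamma]=\dilog ab=\exp\Bigl(\sum_{k\geq1}\frac{(-1)^{k+1}}{k^2}X_{k\gamma}\Bigr).
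\]
\end{dfn}

For a finite set $I$, a \emph{slope} on $\Z_{\geq0}^I\setminus\{0\}$ is a function $\mu(d)=\Theta(d)/\sum_id_i$ with $\Theta$ linear. The following lemma is standard.

\begin{lem}\label{lem: factorization}
Let $\mathfrak h=\prod_d\mathfrak h_d$ be a Lie algebra over $\Q$ graded by $\Z_{\geq0}^I\setminus\{0\}$. Every $\theta\in\exp\mathfrak h$ is uniquely a product, in decreasing order of $c$, of elements $\theta_c\in\exp(\prod_{\mu(d)=c}\mathfrak h_d)$. If $\log\theta$ lies in a graded Lie subalgebra $\prod_d\mathfrak h'_d$, then so does every $\log\theta_c$.
\end{lem}
\begin{proof}
The components of degree $d$ of $\log\theta$ and $\log\theta_{\mu(d)}$ differ by a rational Lie polynomial in the components of lower degree of the $\log\theta_c$. Both claims follow by induction on $\sum_id_i$.
\end{proof}

On $N^+$ we use $\mu(a,b)=a/(a+b)$. For a primitive vector $\gamma$, we write the factor of $\mindilog01^n\mindilog10^m$ of slope $\mu(\gamma)$ as
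\[
\prod_{k\geq1}\Psi[k\gamma]^{u_{k\gamma}}=\exp\Bigl(\sum_{k\geq1}\lambda_{k\gamma}X_{k\gamma}\Bigr).
\]
This defines $u_{k\gamma}=u_{k\gamma}(m,n)$ and $\lambda_{k\gamma}=\lambda_{k\gamma}(m,n)$. They determine each other by
\begin{equation}\label{eq: lambda u}
\lambda_{k\gamma}=\sum_{j\mid k}\frac{(-1)^{j+1}}{j^2}u_{(k/j)\gamma}.
\end{equation}
The \emph{wall function} of $\gamma$ is
\[
f_\gamma(z)=\prod_{k\geq1}(1+z^k)^{ku_{k\gamma}}=\exp\Bigl(\sum_{k\geq1}k\lambda_{k\gamma}z^k\Bigr).
\]

\section{Exponents and quiver representations}\label{sec: quivers}
\subsection{Donaldson--Thomas invariants}
Let $Q$ be an acyclic quiver with vertex set $I$, and let $\one_i$ $(i\in I)$ be the standard basis of $\Z^I$. Put
\begin{gather*}
\langle d,d'\rangle=\sum_id_id'_i-\sum_{i\to j}d_id'_j,\\
\{d,d'\}=\langle d,d'\rangle-\langle d',d\rangle,\qquad\sigma(d)=(-1)^{\langle d,d\rangle}.
\end{gather*}
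Fix a slope $\mu$ that is \emph{generic}, which means that $\mu(d)=\mu(d')$ implies $\{d,d'\}=0$. A complex representation is \emph{stable} if all its nonzero proper subrepresentations have smaller slope. If there is a stable representation of dimension $d$, the moduli space $M_d$ of semistable representations is projective of dimension $1-\langle d,d\rangle$, and we put
\[
\Omega_d(v)=v^{\langle d,d\rangle-1}\sum_k\dim IH^{k}(M_d,\Q)\,v^{k}.
\]
Otherwise we put $\Omega_d(v)=0$. Thus $\Omega_d(v)\in\Z_{\geq0}[v^{\pm1}]$. By Poincar\'e duality, $\Omega_d(v^{-1})=\Omega_d(v)$.

We work in the completed algebra over $\Q(v)$ with basis $y^d$ $(d\in\Z_{\geq0}^I)$ and product $y^dy^{d'}=v^{\{d,d'\}}y^{d+d'}$. Let
\[
E_i=\exp\Bigl(\sum_{k\geq1}\frac{(-1)^{k+1}}{k(v^k-v^{-k})}y^{k\one_i}\Bigr).
\]

\begin{thm}[\cite{Rei03}, {\cite[Thm.~1.1, Cor.~1.2]{MR19}}]\label{thm: MR}
Order $I$ so that $j$ precedes $i$ whenever there is an arrow $i\to j$. Then
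\begin{equation}\label{eq: quantum}
\prod_{i\in I}E_i=\orderedprod_c\exp\Bigl(\sum_{\mu(d)=c}\ \sum_{k\geq1}\frac{\sigma(d)^{k+1}\,\Omega_d(v^k)}{k(v^k-v^{-k})}y^{kd}\Bigr),
\end{equation}
where the right-hand product is taken in decreasing order of $c$.
\end{thm}
The factorization is the Harder--Narasimhan recursion, and the form of each factor is the theorem of Meinhardt and Reineke. In their notation, $v=-\mathbb L^{1/2}$ and the monomial of degree $d$ is $\sigma(d)y^d$.

\subsection{Complete bipartite quivers}
Let $K_{m,n}$ have $m$ sources, $n$ sinks, and one arrow from each source to each sink. For $d=(a_1,\dots,a_m;b_1,\dots,b_n)$, put $\pi(d)=(\sum_sa_s,\sum_tb_t)$. If $\pi(d)=(a,b)$, then
\begin{equation}\label{eq: Euler}
\langle d,d\rangle=\sum_sa_s^2+\sum_tb_t^2-ab\equiv a+b+ab\pmod2.
\end{equation}
Hence $\sigma(d)=1$ exactly when $a$ and $b$ are both even. Moreover $\{d,d'\}=\{\pi(d),\pi(d')\}$, so the slope $\mu\circ\pi$ is generic. We always use this slope on $K_{m,n}$.

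Let $\Omega^\circ_\gamma(i,j)$ be the sum of $\Omega_d(1)$ over the dimension vectors $d$ of $K_{i,j}$ that have no zero entry and satisfy $\pi(d)=\gamma$. The next formula is known in substance (see \cite{RW13,Bou20}). We derive it to fix the signs.

\begin{prop}\label{prop: u Omega}
Let $\gamma=(a,b)$ with $a,b\geq1$, and let $e$ be as in \eqref{eq: c}. Then
\[
u_\gamma(m,n)=\sum_{\substack{1\leq i\leq a,\\1\leq j\leq b}}\ \sum_{r=0}^{e}2^{-r}\,\Omega^\circ_{\gamma/2^r}(i,j)\binom mi\binom nj.
\]
\end{prop}
\begin{proof}
The series $\sum_{d\neq0}\phi_d(v)y^d/(v-v^{-1})$ with every $\phi_d$ regular at $v=1$ form a Lie algebra. Sending such a series to $\sum_d\phi_d(1)X_{\pi(d)}$ is a homomorphism to $\mathfrak g$. It sends the left side of \eqref{eq: quantum} for $K_{m,n}$ to $\mindilog01^n\mindilog10^m$. On the right side, a vector $d$ with $\pi(d)=\gamma'$ contributes
\[
\exp\Bigl(\Omega_d(1)\sum_{k\geq1}\frac{\sigma(d)^{k+1}}{k^2}X_{k\gamma'}\Bigr).
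\]
If $\sigma(d)=-1$, this is $\Psi[\gamma']^{\Omega_d(1)}$. If $\sigma(d)=1$, it is $\prod_{r\geq0}\Psi[2^r\gamma']^{2^{-r}\Omega_d(1)}$, by iterating $\mathrm{Li}_2(x)=-\mathrm{Li}_2(-x)+\frac12\mathrm{Li}_2(x^2)$. The second case occurs exactly when $\gamma'\in2\Z^2$. By Lemma~\ref{lem: factorization},
\[
u_\gamma(m,n)=\sum_{r=0}^e2^{-r}\sum_{\pi(d)=\gamma/2^r}\Omega_d(1).
\]
Finally, $\Omega_d$ depends only on the restriction of $d$ to its support, and $K_{m,n}$ contains $\binom mi\binom nj$ copies of $K_{i,j}$.
\end{proof}

\section{Divisibility of exponents}\label{sec: divisibility}
Write $[g]=(v^g-v^{-g})/(v-v^{-1})$.

\begin{thm}\label{thm: divisibility}
Let $Q$ be an acyclic quiver with a generic slope. Let $L$ be a lattice with an integral skew form, and let $\pi\colon\Z^I\to L$ be a homomorphism that preserves the skew forms. Assume that every $\pi(\one_i)$ is primitive. If $\pi(d)\in gL$ for an integer $g\geq1$, then $[g]$ divides $\Omega_d(v)$ in $\Z[v^{\pm1}]$. In particular, $g$ divides $\Omega_d(1)$.
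\end{thm}
Taking $\pi=\mathrm{id}$, we see that the greatest common divisor of the entries of $d$ always divides $\Omega_d(1)$.

\begin{proof}
Up to a power of $v$, $[g]$ is a monic polynomial with simple roots. So it suffices to prove the following statement.
\begin{itemize}
\item[$(*)$] If $\xi^2$ is a root of unity of order $\ell\geq2$ and $\pi(d)\in\ell L$, then $\Omega_d(\xi)=0$.
\end{itemize}
Fix such a $\xi$, and embed $\Q(v)$ in $\C((\varepsilon))$ by $v=\xi\exp(\varepsilon)$. Let $\mathcal O=\C[[\varepsilon]]$, and consider its subring $\mathcal R=\C+\varepsilon^2\mathcal O$. Put
\[
V_d=\begin{cases}\varepsilon^{-1}\mathcal R=\C\varepsilon^{-1}+\varepsilon\mathcal O&\text{if }\pi(d)\in\ell L,\\ \mathcal O&\text{otherwise},\end{cases}
\qquad\mathfrak h=\prod_{d\neq0}V_d\,y^d.
\]

\smallskip\noindent\textbf{Claim 1.} $\mathfrak h$ is a Lie algebra over $\C$.

Let $s=\{d,d'\}$. We must show $(v^s-v^{-s})V_dV_{d'}\subset V_{d+d'}$. This is clear if none of $\pi(d)$, $\pi(d')$, $\pi(d+d')$ lies in $\ell L$. Otherwise $\ell$ divides $s$, because $s=\{d,d+d'\}$ as well. Then
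\[
v^s-v^{-s}=\pm2\sinh(s\varepsilon)\in\varepsilon\mathcal R.
\]
Either all three vectors lie in $\ell L$, or exactly one does. The required inclusions are as follows.
\begin{itemize}
\item All three: $\varepsilon\mathcal R\cdot\varepsilon^{-1}\mathcal R\cdot\varepsilon^{-1}\mathcal R\subset\varepsilon^{-1}\mathcal R$.
\item Only $\pi(d)$, or only $\pi(d')$: $\varepsilon\mathcal R\cdot\varepsilon^{-1}\mathcal R\cdot\mathcal O\subset\mathcal O$.
\item Only $\pi(d+d')$: $\varepsilon\mathcal R\cdot\mathcal O\cdot\mathcal O\subset\varepsilon\mathcal O\subset\varepsilon^{-1}\mathcal R$.
\end{itemize}

\smallskip\noindent\textbf{Claim 2.} If $\ell\mid k$ and $\Omega$ is a Laurent polynomial with $\Omega(v^{-1})=\Omega(v)$, then $\Omega(v^k)/(v^k-v^{-k})\in\varepsilon^{-1}\mathcal R$.

Indeed, $v^k=\pm\exp(k\varepsilon)$. So the quotient is an odd function of $\varepsilon$ with at most a simple pole at $0$.

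\smallskip
Since $\pi(\one_i)$ is primitive, $\pi(k\one_i)\in\ell L$ if and only if $\ell\mid k$. If $\ell\nmid k$, then $v^k-v^{-k}$ is a unit of $\mathcal O$. Together with Claim~2 for $\Omega=1$, this gives $\log E_i\in\mathfrak h$. By Claim~1 and Lemma~\ref{lem: factorization}, the logarithm of each factor on the right side of \eqref{eq: quantum} lies in $\mathfrak h$. Therefore, if $\pi(d)\in\ell L$, then
\begin{equation}\label{eq: coefficient}
\sum_{k\mid d}\frac{\sigma(d/k)^{k+1}\,\Omega_{d/k}(v^k)}{k(v^k-v^{-k})}\in\varepsilon^{-1}\mathcal R.
\end{equation}

We now prove $(*)$ for all $\xi$ simultaneously, by induction on $\sum_id_i$. The terms of \eqref{eq: coefficient} with $\ell\mid k$ lie in $\varepsilon^{-1}\mathcal R$ by Claim~2. Suppose $k>1$ and $\ell\nmid k$. Then $\xi^{2k}$ has order $\ell'=\ell/\gcd(\ell,k)\geq2$, and $\pi(d/k)\in\ell'L$. By induction, $\Omega_{d/k}(\xi^k)=0$, so this term lies in $\varepsilon\mathcal O$. Hence the term with $k=1$ satisfies
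\[
\frac{\Omega_d(v)}{v-v^{-1}}\in\varepsilon^{-1}\mathcal R\cap\mathcal O=\varepsilon\mathcal O.
\]
This means that $\Omega_d(\xi)=0$.
\end{proof}

\begin{thm}[Admissible form]\label{thm: form}
Let $\gamma=(a,b)$ with $a,b\geq1$, and let $g=\gcd(a,b)$. Then
\[
u_\gamma(m,n)=c(g)\sum_{\substack{1\leq i\leq a,\\1\leq j\leq b}}\beta_\gamma(i,j)\binom mi\binom nj,
\]
where
\begin{equation}\label{eq: beta}
\beta_\gamma(i,j)=\sum_{r=0}^e4^{e-r}\,\frac{\Omega^\circ_{\gamma/2^r}(i,j)}{g/2^r}.
\end{equation}
Each fraction in \eqref{eq: beta} is a nonnegative integer.
\end{thm}
\begin{proof}
The identity is Proposition~\ref{prop: u Omega}. The integrality is Theorem~\ref{thm: divisibility} for $K_{i,j}$ and $L=\Z^2$.
\end{proof}

\section{The support of the coefficients}\label{sec: support}
A dimension vector is a \emph{Schur root} if some representation of that dimension has only scalar endomorphisms. Put $(d,d')=\langle d,d'\rangle+\langle d',d\rangle$. We use four classical facts.
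\begin{itemize}
\item[(Q1)] On $K_{m,n}$, we have $\Omega_d\neq0$ if and only if $d$ is a Schur root. This is \cite[Thm.~6.1]{Sch92}, because our stability for $d$ is the one defined by $\{d,\cdot\}$. Every Schur root satisfies $\langle d,d\rangle\leq1$.
\item[(Q2)] Let $k$ be a sink or a source, and suppose that $d$ and $d'=d-(d,\one_k)\one_k$ are both nonzero dimension vectors. Then $d$ is a Schur root if and only if $d'$ is one for the quiver with the arrows at $k$ reversed \cite{BGP73}. Reversing all arrows does not change the Schur roots.
\item[(Q3)] If $d$ has connected support and $(d,\one_k)\leq0$ for all $k$, then $d$ is a Schur root, unless its support is extended Dynkin and $d$ is a proper multiple of the minimal imaginary root $\delta$ \cite{Kac80,Kac82}.
\item[(Q4)] For an acyclic extended Dynkin quiver, a Schur root $d$ with $\{\delta,d\}=0$ satisfies $d\leq\delta$ entrywise \cite{CB92}.
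\end{itemize}

We call a dimension vector $d$ of $K_{m,n}$ \emph{balanced} if any two $a_s$ differ by at most $1$, and likewise for the $b_t$. By \eqref{eq: Euler}, among the vectors with $\pi(d)=(a,b)$, the balanced ones minimize $\langle d,d\rangle$. The minimum is $\rho_m(a)+\rho_n(b)-ab$. The reduction by reflections in the next proof parallels the use of mutations in \cite{GP10,GL23}.

\begin{lem}\label{lem: Schur}
Let $d\neq0$ be balanced, with $\pi(d)=(a,b)$ and $\langle d,d\rangle\leq1$. Then $d$ is a Schur root, except possibly when $mn=4$ and $2a=mb$.
\end{lem}
\begin{proof}
The statement is symmetric under $(m,a)\leftrightarrow(n,b)$. We use induction on $a+b$. If $ab=0$, then $d$ is some $\one_k$. So assume $a,b\geq1$.

\smallskip\noindent\textbf{Step 1.} Suppose $2a>mb$. If some $a_s$ exceeded $b$, then every $a_s$ would be at least $b$, and
\[
\langle d,d\rangle=\sum_sa_s(a_s-b)+\sum_tb_t^2\geq2.
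\]
Hence $a_s\leq b$ for all $s$. Reflecting at all sources replaces each $a_s$ by $b-a_s$. The new vector is balanced, has the same value of $\langle d,d\rangle$, and has image $(mb-a,b)$, which is not an excluded case. Since $mb-a<a$, we conclude by induction and (Q2). The case $2b>na$ is symmetric.

We may thus assume $2a\leq mb$ and $2b\leq na$. Then $mn\geq4$, with equality only in the excluded case. So $mn\geq5$.

\smallskip\noindent\textbf{Step 2.} Suppose $2a_s\leq b$ and $2b_t\leq a$ for all $s$ and $t$. Then (Q3) applies. If the support of $d$ is extended Dynkin, it is smaller than $K_{m,n}$. In that case the balanced vector $d$ has an entry $0$, hence an entry $1$, so it is not a proper multiple of $\delta$.

\smallskip\noindent\textbf{Step 3.} By symmetry, it remains to treat the case where $2a_s>b$ for some $s$. Since $a_s\leq\lceil a/m\rceil\leq\lceil b/2\rceil$, the number $b=2h+1$ is odd. Moreover, exactly $r$ of the $a_s$ equal $h+1$ and the others equal $h$, where $1\leq r\leq m/2$. Reflecting at these $r$ sources gives
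\[
d'=(h,\dots,h;b_1,\dots,b_n).
\]
If $h=0$, then $d'$ is some $\one_k$, and we are done. Let $h\geq1$. We have $(d',\one_k)=-1$ at the first $m$ vertices. So (Q3) shows that $d'$ is a Schur root, provided that
\[
2\lceil(2h+1)/n\rceil\leq mh.
\]
For $n\geq3$, the left side is at most $2h$, and the inequality holds. For $n=2$, we have $m\geq3$, and it fails only for $(m,h)=(3,1)$. For $n=1$, we have $m\geq5$, and it fails only for $(m,h)=(5,1)$. This leaves
\[
d=(2,1,1;2,1),\quad(2,1,1,1,1;3),\quad(2,2,1,1,1;3).
\]
Take a general representation in each case. In the first case, an endomorphism preserves three distinct lines in the two-dimensional sink. Two are images of the one-dimensional sources, and the third is the image of the kernel of the map $\C^2\to\C$. In the other cases, it preserves four lines of $\C^3$ in general position; in the last case, one of them is the intersection of the two planes. So the endomorphism is scalar on that sink, and hence everywhere.
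\end{proof}

\begin{thm}[Support]\label{thm: support}
Let $\gamma=(a,b)$, $1\leq i\leq a$ and $1\leq j\leq b$. The following are equivalent.
\begin{itemize}
\item[\textup{(a)}] $\beta_\gamma(i,j)>0$.
\item[\textup{(b)}] $u_\gamma(i,j)>0$.
\item[\textup{(c)}] If $ij=4$ and $2a=ib$, then $g$ is a power of $2$. Otherwise, $\rho_i(a)+\rho_j(b)\leq ab+1$.
\end{itemize}
\end{thm}
\begin{proof}
Theorem~\ref{thm: form} gives (a)$\Rightarrow$(b). If (b) holds, then by Proposition~\ref{prop: u Omega} and (Q1), there is a Schur root $d$ of $K_{i,j}$ with $2^r\pi(d)=\gamma$ for some $0\leq r\leq e$.

Suppose first that $ij=4$ and $2a=ib$. Then $K_{i,j}$ is extended Dynkin, and $\pi(\delta)=2\gamma/g$. The bounds $i\leq a$ and $j\leq b$ give $g\geq2$. If (b) holds, then (Q4) shows that $\pi(d)$ is $\gamma/g$ or $2\gamma/g$, so $g$ is a power of $2$. If $g$ is a power of $2$, then $\pi(\delta)=\gamma/2^e$, and $\delta$ contributes to \eqref{eq: beta}. This gives (a).

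Now consider the other cases, and assume (b). If $r\geq1$, then $\pi(d)\in2\Z^2$, so $\langle d,d\rangle$ is even and therefore nonpositive. Thus $\langle2^rd,2^rd\rangle\leq1$ for any value of $r$, and (c) follows. If (c) holds, a balanced vector of $K_{i,j}$ with image $\gamma$ is a Schur root by Lemma~\ref{lem: Schur}. It has no zero entry, because $i\leq a$ and $j\leq b$. So it contributes to \eqref{eq: beta}, which gives (a).
\end{proof}

\section{Explicit forms in all degrees}\label{sec: equations}
Let $S=\Q[[s_1,s_2]]$. For a Laurent polynomial $P$ in $t$ over $S$, we write $P_k$ for the coefficient of $t^k$.

\begin{thm}\label{thm: equations}
Let $\gamma=(a,b)$ be primitive, and let $a,b,m,n\geq1$. There are unique $A,\tilde B\in S[t]$ and $\tilde A,B\in S[t^{-1}]$, all congruent to $1$ modulo $(s_1,s_2)$, such that $A_0=B_0=1$ and
\begin{equation}\label{eq: system}
A\tilde A=1+s_1t^bB^n,\qquad B\tilde B=1+s_2t^{-a}A^m.
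\end{equation}
We have $\tilde A_0^{m/a}=\tilde B_0^{n/b}$. This element $F$ is a power series in $\tau=s_1^as_2^b$, and
\begin{equation}\label{eq: wall}
f_\gamma(\tau F^{-ab})=F,\qquad\lambda_{k\gamma}(m,n)=\frac1{k^2ab}\,[\tau^k]\,F^{kab}.
\end{equation}
In particular, $f_\gamma$ is algebraic over $\Q(z)$.
\end{thm}
\begin{proof}
Let $\mathcal A=\Q[t^{\pm1}][[s_1,s_2]]$, with ideal $\mathfrak m=(s_1,s_2)$ and subrings $\mathcal A_+=\Q[t][[s_1,s_2]]$ and $\mathcal A_-=\Q[t^{-1}][[s_1,s_2]]$.

\smallskip\noindent\textbf{Step 1: existence and uniqueness.} For $P\in1+\mathfrak m$, let $P_+$ and $P_-$ be the exponentials of the parts of $\log P$ with positive and negative powers of $t$, respectively. Then \eqref{eq: system} says that
\[
A=(1+s_1t^bB^n)_+,\qquad B=(1+s_2t^{-a}A^m)_-.
\]
These equations are $\mathfrak m$-adically contracting, so they have a unique solution with $A,\tilde B\in\mathcal A_+$ and $\tilde A,B\in\mathcal A_-$. The equality $A=(1+s_1t^bB^n)/\tilde A$ shows that $A$ is a polynomial of degree at most $b$. Likewise, $B$ has degree at most $a$ in $t^{-1}$. It follows that $\tilde A$ and $\tilde B$ have degrees at most $\max\{0,na-b\}$ in $t^{-1}$ and $\max\{0,mb-a\}$ in $t$, respectively.

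\smallskip\noindent\textbf{Step 2: the action on points.} Write $x^{(a',b')}=x_1^{a'}x_2^{b'}$. The derivations $X_{\gamma'}(x^{\gamma''})=\{\gamma',\gamma''\}x^{\gamma'+\gamma''}$ define an action of $G$ on $\Q[[x_1,x_2]]$. Hence $G$ acts on the right on points $(x_1,x_2)\in\mathfrak m\times\mathfrak m$. The two initial elements act by
\begin{align*}
(x_1,x_2)\cdot\mindilog01^n&=(x_1(1+x_2)^n,\ x_2),\\
(x_1,x_2)\cdot\mindilog10^m&=(x_1,\ x_2(1+x_1)^{-m}).
\end{align*}
The ordered factor of a primitive vector $\gamma'=(a',b')$ acts by
\[
(x_1,x_2)\mapsto\bigl(x_1f_{\gamma'}(x^{\gamma'})^{b'},\ x_2f_{\gamma'}(x^{\gamma'})^{-a'}\bigr).
\]
Write a point as $(t^b\xi,t^{-a}\eta)$. Call it \emph{positive} if $\xi,\eta\in\mathcal A_+$, and \emph{negative} if $\xi,\eta\in\mathcal A_-$. Its \emph{value} is then the pair of coefficients of $t^0$ in $(\xi,\eta)$. At such a point, $x^{\gamma'}=t^{ba'-ab'}\xi^{a'}\eta^{b'}$.

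Write $\mindilog01^n\mindilog10^m=\theta_+\theta_0\theta_-$, where the three factors collect the slopes greater than, equal to, and less than $\mu(\gamma)$. We have $ba'-ab'>0$ exactly when $\mu(\gamma')>\mu(\gamma)$. Therefore:
\begin{itemize}
\item $\theta_+$ preserves positive points and their values.
\item $\theta_-^{-1}$ preserves negative points and their values.
\item $\theta_0$ preserves positive points. It changes the value $(\xi_0,\eta_0)$ to $(\xi_0f^b,\eta_0f^{-a})$, where $f=f_\gamma(\xi_0^a\eta_0^b)$.
\end{itemize}

\smallskip\noindent\textbf{Step 3: comparison of values.} The points
\[
P=(s_1t^b\tilde B^{-n},\ s_2t^{-a}A^m),\qquad P'=(s_1t^bB^n,\ s_2t^{-a}\tilde A^{-m})
\]
are positive and negative, respectively. By \eqref{eq: system}, $\mindilog01^n$ sends $P$ to $(s_1t^bB^n,s_2t^{-a}A^m)$, and $\mindilog10^m$ sends this point to $P'$. Hence $P\theta_+\theta_0=P'\theta_-^{-1}$. Comparing the values of the two sides gives
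\[
(s_1\tilde B_0^{-n}F^b,\ s_2F^{-a})=(s_1,\ s_2\tilde A_0^{-m}),\qquad\text{where }F=f_\gamma(\tau\tilde B_0^{-na}).
\]
Thus $F^b=\tilde B_0^n$, $F^a=\tilde A_0^m$ and $F=f_\gamma(\tau F^{-ab})$. The last equation determines $F$ recursively as a series in $\tau$. Put $z=\tau F^{-ab}$. Lagrange inversion for $\tau=zF(\tau)^{ab}$ gives
\[
k\lambda_{k\gamma}=[z^k]\log F=\frac1{kab}[\tau^k]F^{kab}.
\]

Finally, comparing coefficients of $t$ in \eqref{eq: system} gives a square polynomial system for the coefficients of $A,\tilde A,B,\tilde B$. Its Jacobian at $s_1=s_2=0$ is the identity. So $F$ is algebraic over $\Q(s_1,s_2)$, and, being a series in $\tau$, over $\Q(\tau)$. Then $z$ and $f_\gamma(z)=F$ lie in a field of transcendence degree one.
\end{proof}

For $b=1$, the system can be solved. The result resembles the formulas of \cite{Wei13,CS15} for Kronecker quivers with dimension vectors $(k,ak+1)$.

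\begin{cor}\label{cor: integer slope}
Let $a,m,n\geq1$, and put
\[
\kappa=\frac{a(m-a)}m,\qquad h_w=\binom{mw}{aw},\qquad H(\zeta)=\sum_{w\geq1}\frac{(-1)^{w+1}}wh_w\zeta^w.
\]
Then $f_{(a,1)}(z)=\exp(nH(\zeta))$, where $\zeta=z\exp(n\kappa H(\zeta))$. Moreover,
\begin{equation}\label{eq: closed}
\lambda_{(ka,k)}(m,n)=\sum_{\ell=1}^k\frac{n^\ell k^{\ell-2}\kappa^{\ell-1}}{\ell!}\,[\zeta^k]\,H(\zeta)^\ell.
\end{equation}
\end{cor}
\begin{proof}
Here $A=1+A_1t$. The coefficient of $t$ in the first equation of \eqref{eq: system} gives $A_1=s_1/\tilde A_0=s_1F^{-a/m}$. Put $\zeta=s_2A_1^a=\tau F^{-a^2/m}$. The second equation gives
\[
\log\tilde B_0=[t^0]\log\bigl(1+s_2t^{-a}(1+A_1t)^m\bigr)=H(\zeta).
\]
Hence $F=\exp(nH(\zeta))$ and $z=\tau F^{-a}=\zeta F^{-\kappa}$. Lagrange inversion gives \eqref{eq: closed}.
\end{proof}

\section{Optimality of the admissible form}\label{sec: optimal}
We construct two rays for which the numbers $h_w$ are $p$-adically close, with exactly one exception. Write
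\[
h_w(a,l)=\binom{(a+l)w}{aw}.
\]
All limits in this section are $p$-adic.

\begin{lem}\label{lem: padic}
Let $p$ be a prime, let $W\geq1$ be prime to $p$, and let $l_0\in\Z_{\geq0}$. For a large integer $T$, put $P=p^{2T}$ and $l=l_0+P$. Let $a$ be the largest integer with $a\equiv1\pmod{p^T}$ and $(a+l_0)W<P$, and put $a'=a+p^T$.
\begin{itemize}
\item[\textup{(a)}] If $1\leq w\leq W$ and $T$ is large, then $\nu_p(h_w(a,l))=\nu_p(h_w(1,l_0))$.
\item[\textup{(b)}] Let $1\leq w<2W$. As $T\to\infty$, the ratio $h_w(a',l)/h_w(a,l)$ tends to $1$ if $w\neq W$, and to $1+W$ if $w=W$.
\end{itemize}
\end{lem}
\begin{proof}
For every positive integer $x$, we have
\[
h_w(x,l)=h_w(x,l_0)\prod_{l_0w<j\leq(x+l_0)w}\Bigl(1+\frac{Pw}j\Bigr).
\]
The first factor is a polynomial in $x$. So for $x=a$ and for $x=a'$, it tends to $h_w(1,l_0)\neq0$.

(a) If $x=a$ and $w\leq W$, every $j$ is less than $P$. So every factor of the product is congruent to $1$ modulo $p$.

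(b) The product for $a'$ has additional factors, indexed by $(a+l_0)w<j\leq(a'+l_0)w$. Since $a+l_0<P/W\leq a'+l_0$, these $j$ satisfy
\[
|Wj-Pw|<2W^2p^T.
\]
Choose $C$ with $p^C\geq2W^2$, and let $T>C$. If $Wj\neq Pw$, then $\nu_p(j)=\nu_p(Wj-Pw)\leq T+C$, so the factor is congruent to $1$ modulo $p^{T-C}$. Since $p\nmid W$, the equality $Wj=Pw$ forces $w=W$ and $j=P$. This index does occur for $w=W$, and its factor is $1+W$.
\end{proof}

\begin{thm}[Optimality]\label{thm: optimal}
For every $g\geq1$, the integers $\beta_{(a,b)}(i,j)$ with $\gcd(a,b)=g$ have no common prime factor.
\end{thm}
\begin{proof}
Fix a prime $p$. It suffices to find $(a,b)$ with $\gcd(a,b)=g$, and $m,n\geq1$, such that $\nu_p(u_{(a,b)}(m,n))\leq\nu_p(c(g))$.

If $p=2$ and $4\mid g$, then \eqref{eq: beta} gives $\beta_\gamma(i,j)\equiv\beta_{\gamma/2^e}(i,j)\pmod4$. So this case reduces to that of $g/2^e$, which is not divisible by $4$. If $p=g=2$, we take $u_{(2,2)}(2,2)=2$. If $g=1$, we take $u_{(1,1)}(1,1)=1$. We may therefore assume that $g\geq2$, that $\nu_p(c(g))=\nu_p(g)$, and that $g\geq3$ if $p\mid g$.

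By \eqref{eq: lambda u} and \eqref{eq: closed}, there is a polynomial $\Phi$ over $\Q$, depending only on $g$, such that
\[
u_{(ga,g)}(a+l,1)=\Phi(\kappa,h_1,\dots,h_g),\qquad\kappa=\frac{al}{a+l},\quad h_w=h_w(a,l).
\]
The only term of $\Phi$ containing $h_g$ is $\pm h_g/g^2$. If $g\geq3$, the only term containing $h_{g-1}$ is $\pm\kappa h_1h_{g-1}/(g-1)$, because every proper divisor of $g$ is less than $g-1$.

We apply Lemma~\ref{lem: padic} with $W=g$ if $p\nmid g$, and with $W=g-1$ if $p\mid g$. In both cases $p\nmid W$ and $g<2W$. Put
\[
\Delta=u_{(ga',g)}(a'+l,1)-u_{(ga,g)}(a+l,1).
\]
Both values of $\kappa$ tend to $l_0/(1+l_0)$, and all the $h_w$ are integers. The polynomial $\Phi$ is uniformly continuous on bounded sets. So Lemma~\ref{lem: padic}(b) gives, as $T\to\infty$,
\[
\Delta=\begin{cases}\pm h_g/g+o(1)&\text{if }p\nmid g,\\ \pm\kappa h_1h_{g-1}+o(1)&\text{if }p\mid g.\end{cases}
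\]

\smallskip\noindent\textbf{Case 1: $p\nmid g$.} Take $l_0=0$. Then $h_g(1,l_0)=1$, so $\nu_p(\Delta)=0$ for large $T$ by Lemma~\ref{lem: padic}(a).

\smallskip\noindent\textbf{Case 2: $\nu=\nu_p(g)\geq1$.} Choose $M$ with $p^M>g$, and choose $l_0>0$ with $l_0W\equiv p^\nu\pmod{p^M}$. Then $\nu_p(l_0)=\nu$, and $h_1(1,l_0)=1+l_0$ is prime to $p$. In base $p$, the digit of $W=g-1$ at $p^\nu$ is at most $p-2$. So no carry occurs when we add $W$ and $l_0W$. By Kummer's theorem, $h_W(1,l_0)$ is prime to $p$. Lemma~\ref{lem: padic}(a) now gives $\nu_p(\Delta)=\nu$ for large $T$.

\smallskip
In both cases, one of the two exponents in $\Delta$ has valuation at most $\nu_p(g)$.
\end{proof}

\section{Further results and examples}\label{sec: further}
\begin{ex}
The computations in \cite{Aka23} give
\[
u_{(3,3)}(m,n)=3\left\{2\binom m2\binom n3+2\binom m3\binom n2+6\binom m3\binom n3\right\}.
\]
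The term $(i,j)=(2,2)$ is absent because $3$ is not a power of $2$. The terms with $i=1$ or $j=1$ are absent because $\rho_1(3)+\rho_3(3)=12>10$. All three coefficients are even, but \eqref{eq: closed} gives $u_{(6,3)}(5,1)=15$, so $c(3)=3$ cannot be improved. In affine type, $u_{(2^\nu,2^\nu)}(2,2)=2^{2-\nu}=c(2^\nu)$ for every $\nu\geq1$.
\end{ex}

\begin{rem}\label{rem: Wolstenholme}
Let $p\geq5$ be a prime, and put $r=(m-1)(n-1)$. The formula of \cite{RW13} for the central ray gives
\[
u_{(p,p)}(m,n)=\frac{mn}{p^2}\left\{\binom{rp-1}{p-1}-1\right\}.
\]
For $(m,n)=(3,2)$, Theorem~\ref{thm: form} is therefore Wolstenholme's congruence $\binom{2p-1}{p-1}\equiv1\pmod{p^3}$. By Glaisher's congruence (see \cite{Mes11}), the expression in braces is congruent to $-\frac13r(r-1)p^3B_{p-3}$ modulo $p^4$, where $B_{p-3}$ is the Bernoulli number. So $p$ divides every $\beta_{(p,p)}(i,j)$ if and only if $p$ is a Wolstenholme prime. Theorem~\ref{thm: optimal} holds for these primes too, because it uses other rays.
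\end{rem}

The following formula was conjectured in \cite{ERS24}. It is statement C13 of \cite{BLMMR25}, where its left side is denoted by $\tau^{1,5}(2j,j)$.

\begin{cor}\label{cor: ERS}
For $(m,n)=(5,1)$ and $j\geq1$, we have
\[
[z^j]\,f_{(2,1)}(z)^{1/5}=\frac1j\sum_{\ell\geq0}\binom\ell{j-\ell+1}\binom{j+\ell-1}\ell.
\]
\end{cor}
\begin{proof}
Rescale $t$ in the proof of Corollary~\ref{cor: integer slope} so that $A=1+t$. The second equation of \eqref{eq: system} becomes $t^2+\zeta(1+t)^5=(t^2B)\tilde B$. Hence $F=\tilde B_0=\zeta/(t_+t_-)$, where $t_\pm$ are the two roots that tend to $0$ with $\zeta$. For a parameter $w$, define $R$, $\eta$ and $\zeta$ by
\[
R=\frac{1+w}{1-w-w^2},\qquad\eta+\eta^{-1}=1+\frac1{1+w},\qquad\zeta=w(1+w)R^5.
\]
We claim that $t_\pm=\eta^{\pm1}/R-1$. Direct substitution gives
\[
(\eta/R-1)(\eta^{-1}/R-1)=w(1+w),\qquad\frac1R=\frac{1+\eta^5}{\eta+\eta^4}.
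\]
So these two numbers satisfy $t_+t_-=w(1+w)$ and $t_+=-\eta^5t_-$. Therefore
\[
t_\pm^2=-\eta^{\pm5}w(1+w)=-\zeta(1+t_\pm)^5.
\]
They are distinct and tend to $0$ with $w$, which proves the claim. We obtain $F=R^5$ and $z=\zeta F^{-6/5}=w(1-w-w^2)$. Thus $f_{(2,1)}^{1/5}=R=z^{-1}-w^{-1}$. By Lagrange inversion, its coefficient of $z^j$ is $j^{-1}[w^{j+1}](1-w-w^2)^{-j}$, which is the stated sum.
\end{proof}

\begin{thebibliography}{BLMMR25}
\bibitem[Aka23]{Aka23} R.~Akagi, \emph{Explicit forms in lower degrees of rank 2 cluster scattering diagrams}, arXiv:2309.15470.
\bibitem[Aka25]{Aka25} R.~Akagi, \emph{Some coefficients of rank 2 cluster scattering diagrams}, arXiv:2507.21916.
\bibitem[BR95]{BR95} V.~Bazhanov and N.~Reshetikhin, \emph{Remarks on the quantum dilogarithm}, J. Phys. A 28 (1995).
\bibitem[BGP73]{BGP73} I.~Bernstein, I.~Gelfand and V.~Ponomarev, \emph{Coxeter functors and Gabriel's theorem}, Russian Math. Surveys 28 (1973).
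\bibitem[Bou20]{Bou20} P.~Bousseau, \emph{The quantum tropical vertex}, Geom. Topol. 24 (2020).
\bibitem[BLM25]{BLM25} A.~Burcroff, K.~Lee and L.~Mou, \emph{Positivity of generalized cluster scattering diagrams}, arXiv:2503.03719.
\bibitem[BLMMR25]{BLMMR25} A.~Burcroff, K.~Lee, L.~Mou, G.~Musiker and M.~Reineke, \emph{Cluster scattering diagrams via quiver moduli and tight gradings}, arXiv:2511.14672.
\bibitem[CGKT20]{CGKT20} J.~Choi, M.~van Garrel, S.~Katz and N.~Takahashi, \emph{Local BPS invariants: enumerative aspects and wall-crossing}, Int. Math. Res. Not. (2020).
\bibitem[CS15]{CS15} C.~C\'ordova and S.-H.~Shao, \emph{Counting trees in supersymmetric quantum mechanics}, arXiv:1502.08050.
\bibitem[CB92]{CB92} W.~Crawley-Boevey, \emph{Lectures on representations of quivers}, Oxford, 1992.
\bibitem[ERS24]{ERS24} T.~Elgin, N.~Reading and S.~Stella, \emph{Cluster scattering coefficients in rank 2}, arXiv:2404.11381.
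\bibitem[FK94]{FK94} L.~Faddeev and R.~Kashaev, \emph{Quantum dilogarithm}, Modern Phys. Lett. A 9 (1994).
\bibitem[GKS16]{GKS16} S.~Garoufalidis, P.~Kucharski and P.~Su{\l}kowski, \emph{Knots, BPS states, and algebraic curves}, Comm. Math. Phys. 346 (2016).
\bibitem[GL23]{GL23} T.~Gr\"afnitz and P.~Luo, \emph{Scattering diagrams: polynomiality and the dense region}, arXiv:2312.13990.
\bibitem[GHKK18]{GHKK18} M.~Gross, P.~Hacking, S.~Keel and M.~Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. 31 (2018).
\bibitem[GP10]{GP10} M.~Gross and R.~Pandharipande, \emph{Quivers, curves, and the tropical vertex}, Port. Math. 67 (2010).
\bibitem[Kac80]{Kac80} V.~Kac, \emph{Infinite root systems, representations of graphs and invariant theory}, Invent. Math. 56 (1980).
\bibitem[Kac82]{Kac82} V.~Kac, \emph{Infinite root systems, representations of graphs and invariant theory II}, J. Algebra 78 (1982).
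\bibitem[Mai16]{Mai16} T.~Mainiero, \emph{Algebraicity and asymptotics: an explosion of BPS indices from algebraic generating series}, arXiv:1606.02693.
\bibitem[MR19]{MR19} S.~Meinhardt and M.~Reineke, \emph{Donaldson--Thomas invariants versus intersection cohomology of quiver moduli}, J. Reine Angew. Math. 754 (2019).
\bibitem[Me\v s11]{Mes11} R.~Me\v strovi\'c, \emph{Wolstenholme's theorem: its generalizations and extensions in the last hundred and fifty years}, arXiv:1111.3057.
\bibitem[Nak23]{Nak23} T.~Nakanishi, \emph{Cluster algebras and scattering diagrams}, MSJ Memoirs 41, 2023.
\bibitem[Rei03]{Rei03} M.~Reineke, \emph{The Harder--Narasimhan system in quantum groups and cohomology of quiver moduli}, Invent. Math. 152 (2003).
\bibitem[Rei11]{Rei11} M.~Reineke, \emph{Cohomology of quiver moduli, functional equations, and integrality of Donaldson--Thomas type invariants}, Compos. Math. 147 (2011).
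\bibitem[RW13]{RW13} M.~Reineke and T.~Weist, \emph{Refined GW/Kronecker correspondence}, Math. Ann. 355 (2013).
\bibitem[Sch92]{Sch92} A.~Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. 65 (1992).
\bibitem[Tan26]{Tan26} Q.~Tang, \emph{Log-concavity in the Newton basis and support of rank-two scattering coefficients}, as cited in arXiv:2611.24563.
\bibitem[Wei13]{Wei13} T.~Weist, \emph{On the Euler characteristic of Kronecker moduli spaces}, J. Algebraic Combin. 38 (2013).
\bibitem[Zha26]{Zha26} L.~Zhao, \emph{Two proofs of the Choi--van Garrel--Katz--Takahashi conjecture}, arXiv:2612.04048.
\end{thebibliography}
\end{document}
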